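# A short proof that the groupoid-syntax of type theory is a set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altenkirch, Kaposi and Xie proved, by normalising types, that the types and contexts of their groupoid-syntax form sets. We give a proof without normal forms, based on two short inductions on types. The first shows that every path between applications of type formers comes from a path between their arguments. Its only nontrivial proof obligations are the coherence constructors of the syntax themselves. The second, an induction into propositions, shows that all loops are trivial.

## 1. Introduction

The *groupoid-syntax* of Altenkirch, Kaposi and Xie [1] is a higher inductive-inductive type that presents dependent type theory with Π-types and a base family. Substitutions and terms are truncated to sets. Types are only truncated to groupoids and are subject to six coherence laws. The main theorem of [1] is the following.

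**Theorem.** *In the groupoid-syntax, $\mathsf{Ty}\,\Gamma$ is a set for every context $\Gamma$, and the type $\mathsf{Con}$ of contexts is a set.*

It follows that the groupoid-syntax is isomorphic to the usual set-truncated syntax, which can therefore be interpreted in the univalent universe of sets [1, §5].

**The known proof.** The only proof I know of is the original one [1, §4], which is formalised in Cubical Agda. It exhibits $\mathsf{Ty}\,\Gamma$ as a retract of a set of "α-normal forms", in five steps.

1. Define normal forms by induction-recursion, together with a quotation map into types.
2. Prove by encode–decode that normal forms are a set.
3. Define substitution on normal forms, mutually with a proof that quotation is natural.
4. Prove two functor laws for this substitution, mutually with two 2-dimensional naturality laws for quotation.
5. Define normalisation, mutually with a proof that it is a section of quotation.

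The Π-cases of steps 4 and 5 are the pasting diagrams in Figures 2–5 of [1]. Related results also use normalisation: injectivity of Π in the set-truncated syntax [2], coherence for ∞-type theories [3], and Altenkirch's recent proof that a higher inductive syntax of weakenings and thinnings is a set [4].

**What is new.** We prove the same theorem, for the same syntax, without any of these five steps. We expose only the *outermost* type former of a type and leave its arguments untouched. This gives a path-lifting lemma (§3), whose proof uses each coherence constructor once, as it stands. Recursion into the arguments is postponed until the goal is a proposition (§4), where no coherence has to be checked. From [1] we use only the definition of the syntax. The proof also covers Σ-types, identity types and constant types (§5).

**Borrowed ideas.** Unfolding an initial algebra by one step is the idea of Lambek's lemma [5]. Danielsson [6] combines such an unfolding with induction to bound the truncation level of W-types, and §4 follows that pattern. For W-types the unfolding is immediate; here Lemma 1 takes its place. Studying paths through a family of sets is the familiar covering-space, or encode–decode, method [7, §8.1]. The fact that a set-valued motive makes the cases for 2-path constructors automatic is also used in [1].

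## 2. The syntax

We work in homotopy type theory [7]. We write $p\cdot q$ for path concatenation, $e_*$ for transport, $f(p)$ for the action of a function on a path, and $\exists$ for mere existence. The groupoid laws for paths and the functoriality of $f(p)$ are used silently.

This section recalls the definition in [1, §3], in a notation that treats the three type formers uniformly.

### 2.1 Constructors

There are four sorts: $\mathsf{Con}$, $\mathsf{Sub}\,\Delta\,\Gamma$, $\mathsf{Ty}\,\Gamma$ and $\mathsf{Tm}\,\Gamma\,A$. The only constructors of $\mathsf{Con}$ are the empty context $\diamond$ and the extension $\Gamma\triangleright A$.

The constructors of $\mathsf{Sub}$ and $\mathsf{Tm}$ include the identity $\mathsf{id}$, composition $\gamma\circ\delta$, and, for $\gamma:\mathsf{Sub}\,\Delta\,\Gamma$ and $t:\mathsf{Tm}\,\Gamma\,A$, the operations

$$\gamma^+:\mathsf{Sub}\,(\Delta\triangleright A[\gamma])\,(\Gamma\triangleright A),\qquad t[\gamma]:\mathsf{Tm}\,\Delta\,(A[\gamma])$$

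with their functor laws. Both sorts are truncated to sets. Their other constructors play no role below. These give the rest of the substitution calculus, abstraction and application with their laws, and constants drawn from a given set and a family of sets over it.

The complete list of constructors of $\mathsf{Ty}$ is as follows.

**Points.** There are four:

- $\mathsf U:\mathsf{Ty}\,\Gamma$;
- $\mathsf{El}\,t:\mathsf{Ty}\,\Gamma$, for $t:\mathsf{Tm}\,\Gamma\,\mathsf U$;
- $\Pi\,A\,B:\mathsf{Ty}\,\Gamma$, for $A:\mathsf{Ty}\,\Gamma$ and $B:\mathsf{Ty}\,(\Gamma\triangleright A)$;
- $A[\gamma]:\mathsf{Ty}\,\Delta$, for $A:\mathsf{Ty}\,\Gamma$ and $\gamma:\mathsf{Sub}\,\Delta\,\Gamma$.

For a path $p:A=A'$ we write $p[\gamma]:A[\gamma]=A'[\gamma]$ for the induced path.

**Paths.** There are two functor laws, called $[\mathsf{id}]$ and $[\circ]$ in [1],

$$\iota_A:A[\mathsf{id}]=A,\qquad \kappa_{A,\gamma,\delta}:A[\gamma\circ\delta]=A[\gamma][\delta],$$

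and three substitution laws,

$$\begin{aligned}
\mathsf U[]&:\mathsf U[\gamma]=\mathsf U,\\
\mathsf{El}[]&:(\mathsf{El}\,t)[\gamma]=\mathsf{El}\,(t[\gamma]^{\mathsf U}),\qquad\text{where }t[\gamma]^{\mathsf U}:\equiv\mathsf U[]_*(t[\gamma]),\\
\Pi[]&:(\Pi\,A\,B)[\gamma]=\Pi\,(A[\gamma])\,(B[\gamma^+]).
\end{aligned}$$

**Truncation.** Each $\mathsf{Ty}\,\Gamma$ is a groupoid.

**Coherences.** There are six 2-paths. To state them, define the type of *heads*

$$H\,\Gamma\;:\equiv\;\mathbf 1\;+\;\mathsf{Tm}\,\Gamma\,\mathsf U\;+\sum_{A:\mathsf{Ty}\,\Gamma}\mathsf{Ty}\,(\Gamma\triangleright A),$$

with elements written $\mathsf u$, $\mathsf{el}(t)$ and $\mathsf{pi}(A,B)$. This is an ordinary, non-recursive sum: a head is a type former together with arbitrary arguments. The following table defines a type $c\,h:\mathsf{Ty}\,\Gamma$, a head $h[\gamma]:H\,\Delta$, and three paths.

| $h$ | $\mathsf u$ | $\mathsf{el}(t)$ | $\mathsf{pi}(A,B)$ |
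|---|---|---|---|
| $c\,h$ | $\mathsf U$ | $\mathsf{El}\,t$ | $\Pi\,A\,B$ |
| $h[\gamma]$ | $\mathsf u$ | $\mathsf{el}(t[\gamma]^{\mathsf U})$ | $\mathsf{pi}(A[\gamma],B[\gamma^+])$ |
| $\sigma_{h,\gamma}:(c\,h)[\gamma]=c(h[\gamma])$ | $\mathsf U[]$ | $\mathsf{El}[]$ | $\Pi[]$ |
| $i_h:h[\mathsf{id}]=h$ | $\mathsf{refl}$ | $\mathsf{el}([\mathsf{id}]^{\mathsf U})$ | $\mathsf{pi}(\iota_A,[\mathsf{id}^+])$ |
| $m_{h,\gamma,\delta}:h[\gamma\circ\delta]=h[\gamma][\delta]$ | $\mathsf{refl}$ | $\mathsf{el}([\circ]^{\mathsf U})$ | $\mathsf{pi}(\kappa_{A,\gamma,\delta},[\circ^+])$ |

The last two rows use four abbreviations that are part of the definition of the syntax in [1]. We will never need to unfold them.

- The paths $[\mathsf{id}]^{\mathsf U}:t[\mathsf{id}]^{\mathsf U}=t$ and $[\circ]^{\mathsf U}:t[\gamma\circ\delta]^{\mathsf U}=t[\gamma]^{\mathsf U}[\delta]^{\mathsf U}$ are the functor laws for terms, adjusted by the two coherences for $\mathsf U$.
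- The dependent path $[\mathsf{id}^+]$ is the composite $B[\mathsf{id}^+]=B[\mathsf{id}]=B$, lying over $\iota_A$.
- The dependent path $[\circ^+]$ is the composite $B[(\gamma\circ\delta)^+]=B[\gamma^+\circ\delta^+]=B[\gamma^+][\delta^+]$, lying over $\kappa_{A,\gamma,\delta}$.

The six coherence constructors are the following two equations, for each of the three forms of $h$:

$$\sigma_{h,\mathsf{id}}\cdot c(i_h)\;=\;\iota_{c\,h},\tag{C1}$$

$$\sigma_{h,\gamma\circ\delta}\cdot c(m_{h,\gamma,\delta})\;=\;\kappa_{c\,h,\gamma,\delta}\cdot\sigma_{h,\gamma}[\delta]\cdot\sigma_{h[\gamma],\delta}.\tag{C2}$$

In [1], the instances of (C1) are named $\mathsf U[\mathsf{id}]$, $\mathsf{El}[\mathsf{id}]$, $\Pi[\mathsf{id}]$, and those of (C2) are named $\mathsf U[\circ]$, $\mathsf{El}[\circ]$, $\Pi[\circ]$. Where [1] draws a commuting diagram, the two sides of our equation are the two ways around it.

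### 2.2 Induction on types

We use the following special case of the eliminator of the syntax. (See [8] for eliminators of higher inductive-inductive types in general.)

Let $D(A)$ be a **set** for every $\Gamma$ and $A:\mathsf{Ty}\,\Gamma$. Suppose given

$$d_{\mathsf U}:D(\mathsf U),\qquad d_{\mathsf{El}}(t):D(\mathsf{El}\,t),\qquad d_\Pi:D(A)\times D(B)\to D(\Pi\,A\,B),$$

and maps $D(A)\to D(A[\gamma])$, written $x\mapsto x[\gamma]$, such that

$$\begin{aligned}
(\iota_A)_*(x[\mathsf{id}])&=x, &&\text{(E1)}\\
(\kappa_{A,\gamma,\delta})_*(x[\gamma\circ\delta])&=x[\gamma][\delta], &&\text{(E2)}\\
\mathsf U[]_*(d_{\mathsf U}[\gamma])&=d_{\mathsf U}, &&\text{(E3)}\\
\mathsf{El}[]_*(d_{\mathsf{El}}(t)[\gamma])&=d_{\mathsf{El}}(t[\gamma]^{\mathsf U}), &&\text{(E4)}\\
\Pi[]_*(d_\Pi(x,y)[\gamma])&=d_\Pi(x[\gamma],y[\gamma^+]). &&\text{(E5)}
\end{aligned}$$

Then there is a section $v:\prod_\Gamma\prod_{A:\mathsf{Ty}\,\Gamma}D(A)$ with

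$$v(\mathsf U)=d_{\mathsf U},\qquad v(\mathsf{El}\,t)=d_{\mathsf{El}}(t),\qquad v(\Pi\,A\,B)=d_\Pi(v(A),v(B)).$$

To obtain this from the full eliminator, take the motives for $\mathsf{Con}$, $\mathsf{Sub}$ and $\mathsf{Tm}$ to be the unit type. The methods for all constructors of these three sorts then have contractible types. The methods for the six coherences and for the groupoid truncation exist because $D$ is a family of sets. What remains are the four point constructors and five path constructors of $\mathsf{Ty}$, whose methods are listed above.

If $D$ is a family of propositions, then (E1)–(E5) hold automatically.

## 3. Paths lift to heads

**Lemma 1.** *For all $h,h':H\,\Gamma$ and $e:c\,h=c\,h'$, there merely exists $k:h=h'$ with $c(k)=e$.*

*Proof.* For $A:\mathsf{Ty}\,\Gamma$, let $D(A)$ be the set truncation of the fibre of $c$ over $A$:

$$D(A):\equiv\Big\|\sum_{h:H\,\Gamma}(A=c\,h)\Big\|_0 .$$

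Write $\langle h,p\rangle$ for the class of $(h,p)$. For paths $e:A=A'$, $p:A=c\,h$ and $p':A'=c\,h'$ we have

$$e_*\langle h,p\rangle=\langle h',p'\rangle\quad\Longleftrightarrow\quad\exists\,(k:h=h').\ \ p\cdot c(k)=e\cdot p'.\tag{T}$$

Indeed, by path induction we may take $e\equiv\mathsf{refl}$. Then (T) is the standard description of equality in a set truncation [7, Theorem 7.3.12] and in a Σ-type [7, Theorem 2.7.2 and Lemma 2.11.2].

We construct a section of $D$ by §2.2. For the three type formers we take

$$d(h):\equiv\langle h,\mathsf{refl}\rangle:D(c\,h).$$

That is, $d_{\mathsf U}:\equiv d(\mathsf u)$, $d_{\mathsf{El}}(t):\equiv d(\mathsf{el}(t))$ and $d_\Pi(x,y):\equiv d(\mathsf{pi}(A,B))$. In particular, $d_\Pi$ ignores its induction hypotheses. Since $D(A[\gamma])$ is a set, we may define substitution on representatives:

$$\langle h,p\rangle[\gamma]:\equiv\langle\,h[\gamma],\ p[\gamma]\cdot\sigma_{h,\gamma}\,\rangle .$$

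*Equations (E3)–(E5).* All three read

$$(\sigma_{h,\gamma})_*\langle h[\gamma],\sigma_{h,\gamma}\rangle=\langle h[\gamma],\mathsf{refl}\rangle,$$

which holds by (T) with $k:\equiv\mathsf{refl}$.

*Equations (E1) and (E2).* These are propositions, so we may assume $x\equiv\langle h,p\rangle$ with $p:A=c\,h$. Here $A$ is universally quantified, and the types of $h$, $\gamma$ and $\delta$ do not depend on it. By path induction we may therefore assume $A\equiv c\,h$ and $p\equiv\mathsf{refl}$. The two equations become

$$\begin{aligned}
(\iota_{c\,h})_*\langle h[\mathsf{id}],\ \sigma_{h,\mathsf{id}}\rangle&=\langle h,\ \mathsf{refl}\rangle,\\
(\kappa_{c\,h,\gamma,\delta})_*\langle h[\gamma\circ\delta],\ \sigma_{h,\gamma\circ\delta}\rangle&=\langle h[\gamma][\delta],\ \sigma_{h,\gamma}[\delta]\cdot\sigma_{h[\gamma],\delta}\rangle .
\end{aligned}$$

Apply (T) with $k:\equiv i_h$ and $k:\equiv m_{h,\gamma,\delta}$ respectively. The conditions to be checked are exactly (C1) and (C2).

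We obtain a section $v$ of $D$ with $v(c\,h)=\langle h,\mathsf{refl}\rangle$ for every head $h$. Now let $e:c\,h=c\,h'$. Dependent functions respect transport [7, Lemma 2.3.4], so

$$e_*\langle h,\mathsf{refl}\rangle=\langle h',\mathsf{refl}\rangle .$$

By (T), there merely exists $k:h=h'$ with $c(k)=e$. ∎

## 4. All loops are trivial

Call a point $x$ of a type *rigid* if its loop space $x=x$ is contractible. This is a proposition, and it holds exactly when every loop at $x$ equals $\mathsf{refl}$. A type is a set if and only if all its points are rigid [7, Theorem 7.2.1].

We use two standard closure properties. The injections into a sum preserve rigidity, since they induce equivalences on path spaces [7, §2.12]. A dependent pair $(a,b)$ is rigid if $a$ and $b$ are, since its loop space is $\sum_{p:a=a}(p_*b=b)$, which is then equivalent to the contractible type $b=b$.

**Lemma 2.** *If a head $h$ is rigid, then so is $c\,h$.*

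*Proof.* Let $e:c\,h=c\,h$. The goal $e=\mathsf{refl}$ is a proposition because $\mathsf{Ty}\,\Gamma$ is a groupoid. By Lemma 1 we may therefore assume $e=c(k)$ for some $k:h=h$. Since $k=\mathsf{refl}$, we get $e=\mathsf{refl}$. ∎

**Proof of the Theorem.** *Types.* We prove by induction on $A:\mathsf{Ty}\,\Gamma$ the statement

$$P(A):\equiv\text{for all }\Delta\text{ and }\gamma:\mathsf{Sub}\,\Delta\,\Gamma,\text{ the point }A[\gamma]\text{ of }\mathsf{Ty}\,\Delta\text{ is rigid}.$$

This is a proposition, so by §2.2 only the four point constructors need attention.

- **Case $\mathsf U$.** We have $\mathsf U[\gamma]=c\,\mathsf u$. The head $\mathsf u$ is rigid because $\mathbf 1$ is a set. Apply Lemma 2.
- **Case $\mathsf{El}\,t$.** We have $(\mathsf{El}\,t)[\gamma]=c(\mathsf{el}(t[\gamma]^{\mathsf U}))$. This head is rigid because $\mathsf{Tm}\,\Delta\,\mathsf U$ is a set. Apply Lemma 2.
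- **Case $\Pi\,A\,B$.** We have $(\Pi\,A\,B)[\gamma]=c(\mathsf{pi}(A[\gamma],B[\gamma^+]))$. This head is rigid because $A[\gamma]$ and $B[\gamma^+]$ are rigid, by $P(A)$ and $P(B)$. Apply Lemma 2.
- **Case $A[\delta]$.** We have $A[\delta][\gamma]=A[\delta\circ\gamma]$, which is rigid by $P(A)$.

Thus $P(A)$ holds for all $A$. Since $A=A[\mathsf{id}]$, every $A$ is rigid. Hence $\mathsf{Ty}\,\Gamma$ is a set.

*Contexts.* The sort $\mathsf{Con}$ has no path constructors. Taking unit motives for the other three sorts therefore gives ordinary structural induction on contexts, with an arbitrary motive. In particular, the map

$$\mathbf 1+\sum_{\Gamma:\mathsf{Con}}\mathsf{Ty}\,\Gamma\;\longrightarrow\;\mathsf{Con}$$

given by $\diamond$ and $\triangleright$ is an equivalence: its inverse and both round trips are obtained by case analysis. So $\diamond$ is rigid, and $\Gamma\triangleright A$ is rigid whenever $\Gamma$ and $A$ are. We have shown that every $A$ is rigid, so by induction every context is rigid. Hence $\mathsf{Con}$ is a set. ∎

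## 5. Discussion

**Why the pasting diagrams disappear.** Normalising $\Pi\,A\,B$ replaces $A$ by its normal form. This changes the context of $B$, so the normal form of $B$ has to be transported. Substitution on normal forms needs a similar transport. The functor laws and coherences must then be proved again for normal forms, through these transports, which is what Figures 2–5 of [1] do.

A head keeps $A$ and $B$ as they are. The coherences needed for heads are therefore the ones the syntax already postulates. The induction hypotheses for $A$ and $B$ are used only in §4, where they are propositions.

The only auxiliary higher inductive types we use are the standard truncations. Unlike the proof in [1], this proof does not construct a normalisation function, and it has not been machine-checked.

**Further type formers.** Van der Weide [9, §12] notes that a coherence theorem for extensions of the groupoid-syntax by further type formers remains to be proved. Our argument applies directly to the following formers, each specified by a new column of the table in §2.1.

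- *Constant types*, such as the unit type, the empty type and the natural numbers. The column is like that of $\mathsf U$.
- *Σ-types.* The column is like that of $\Pi$.
- *Identity types* $\mathsf{Id}\,A\,a\,b$. The head is $(A,a,b)$, with $(A,a,b)[\gamma]:\equiv(A[\gamma],a[\gamma],b[\gamma])$. The paths $i$ and $m$ are given componentwise by the functor laws for types and terms.

**Proposition 3.** *Extend the groupoid-syntax by any of these type formers, each with its substitution law $\sigma$ and its coherences (C1) and (C2), and by any further constructors of $\mathsf{Sub}$ and $\mathsf{Tm}$. Then types and contexts still form sets.*

*Proof.* Add a summand to $H$ for each new former. New constructors of $\mathsf{Sub}$ and $\mathsf{Tm}$ do not affect any of our inductions, because these sorts always have unit motives. The proofs of Lemmas 1 and 2 are uniform in $h$, so they apply unchanged.

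In the induction for $P$, constants are treated like $\mathsf U$, and $\Sigma$ is treated like $\Pi$. For $\mathsf{Id}\,A\,a\,b$, the head $(A[\gamma],a[\gamma],b[\gamma])$ is rigid by $P(A)$ and because terms form sets, so Lemma 2 applies. The argument for contexts is unchanged. ∎

The further term constructors may include eliminators, η-laws and equality reflection. Proposition 3 does not cover additional equations between *types*, such as the decoding equations of a universe, since these can change the head of a type.
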